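\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\atlas}{\textsf{atlas}}
\newcommand{\trace}{\textsf{trace}}
\newcommand{\compare}{\textsf{compare}}
\newcommand{\extend}{\textsf{extend}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{RLE edit distance in near optimal time and linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the edit distance between two run-length encoded strings with $m\le n$ runs can be computed in $\Oh(n)$ space and $(mn)^{1+o(1)}$ expected time, whatever their uncompressed lengths. The fastest previous algorithm takes $\Oh(mn\log(mn))$ time and $\Oh(mn)$ space. The space bound therefore falls by a factor of $m$, to the size of the input, while the running time grows by only a subpolynomial factor. In both running times, the leading factor $mn$ can moreover be replaced by $n+r$, where $r$ is the number of pairs of runs with equal symbols.
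\end{abstract}

\section{Introduction}

The edit distance of two strings is the least number of insertions, deletions and substitutions of single characters that turn one into the other. For strings of lengths $M$ and $N$, dynamic programming finds it in $\Oh(MN)$ time~\cite{Vin68}. Logarithmic factors can be saved~\cite{MP80}, but a strongly subquadratic algorithm would refute the strong exponential time hypothesis (SETH)~\cite{BI15,BK15}. The dynamic program needs little memory, because it keeps one line of its table at a time. Hirschberg~\cite{Hir75} showed that even an optimal alignment can be recovered in linear space.

This paper concerns strings given by their run-length encoding (RLE), which records each maximal run of equal symbols as a symbol and a length. Thus $\texttt{aabbbba}$ is stored as $\texttt{a}^2\texttt{b}^4\texttt{a}^1$. The two strings have $m$ and $n$ runs, with $m\le n$. Their uncompressed lengths $M$ and $N$ may be arbitrarily larger.

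The problem goes back to Bunke and Csirik~\cite{BC93}. Algorithms taking $\Oh(Nm+Mn)$ time~\cite{BC95,ALM02} and $\Oh(\min\{Nm,Mn\})$ time~\cite{LHWL07} followed. Chen and Chao~\cite{CC13} removed the dependence on $M$ and $N$ with an $\Oh(mn^2)$ time algorithm. Clifford, Gawrychowski, Kociumaka, Martin and Uzna\'nski~\cite{CGKMU19} then reached $\Oh(mn\log(mn))$ time, which for $m=n$ is within subpolynomial factors of optimal under SETH. These last two algorithms lose the linear space bound of the classic one. They store a line of the table as a piecewise linear function, and the bound on its number of pieces is $\Oh(mn)$.

Related problems are in a similar position. Near-quadratic algorithms are known for the longest common subsequence (LCS) of RLE strings~\cite{ALS99,Sak12} and for their dynamic time warping distance~\cite{BGMW23}. For a variant of LCS, Hon, K\"oppl and Wang~\cite{HKW26} recently gave algorithms whose space is either $\Oh(M+N)$ or $\Oh(mn)$. We know of no earlier algorithm for RLE edit distance that takes $n^{2+o(1)}$ time and $\Oh(n^{2-\varepsilon})$ space.

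We show that near optimal time and linear space can be had together. Let $r\le mn$ be the number of pairs of runs, one from each string, that have the same symbol.

\begin{theorem}\label{thm:space}
Given two RLE strings with $m\le n$ runs, their edit distance and an optimal alignment can be computed by a Las Vegas algorithm in $\Oh(n)$ space and expected time
\[
\Oh\big((n+r)\log n\big)\cdot 2^{\Oh(\sqrt{\log m\,\log\log m})}\;\le\;(mn)^{1+o(1)}.
\]
A deterministic algorithm achieves the same space with an extra factor of $\Oh(\log N)$ in the time.
\end{theorem}

The space bound holds on every execution. If more space is available, a simple observation about the data structure of~\cite{CGKMU19} gives a running time that is never worse than theirs, and is asymptotically better whenever $n+r=o(mn)$.

\begin{theorem}\label{thm:time}
The edit distance of two RLE strings with $m\le n$ runs can be computed deterministically in $\Oh((n+r)\log n)$ time and $\Oh(n+r)$ space.
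\end{theorem}

Bounds in terms of the number of matches are classical for uncompressed strings~\cite{HS77,EGGI92}, and Mitchell~\cite{Mit97} proved the analogue of Theorem~\ref{thm:time} for the LCS of RLE strings.

\section{Previous Work and Preliminaries}\label{sec:prev}

We work on a word RAM in which a symbol or an uncompressed length fits in $\Oh(1)$ words, and symbols can be compared. Space is counted in words, logarithms are binary, and intervals consist of integers. The strings are $X$, with $m$ runs and length $M$, and $Y$, with $n$ runs and length $N$. The classic table obeys the recurrence
\begin{equation}\label{eq:dp}
D(p,q)=\min\big\{D(p-1,q)+1,\;D(p,q-1)+1,\;D(p-1,q-1)+[X[p]\ne Y[q]]\big\}.
\end{equation}
Call a rectangle of the table \emph{uniform} if all its pairs of characters match, or if none do. Its \emph{input border} is its left and top side, and its \emph{output border} is its bottom and right side. Building on~\cite{CC13}, Clifford et al.\ proved the following.

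\begin{lemma}[{\cite[Sections 3 and 4]{CGKMU19}}]\label{lem:clifford}
Piecewise linear functions with gradients in $\{-1,0,1\}$ can be stored so that a sequence of $k$ operations, each of which consumes its arguments, takes $\Oh(k\log k)$ time and $\Oh(k)$ space and creates $\Oh(k)$ pieces. The operations include creating a linear function, and splitting, joining and shifting functions. Given the input border of a uniform rectangle, in which adjacent entries differ by at most one, the output border defined by~\eqref{eq:dp} can be obtained with $\Oh(1)$ operations.
\end{lemma}

The last assertion is presented in~\cite{CGKMU19} for blocks of the full table, but the facts behind it hold for every such input border. The recurrence keeps adjacent entries within one of each other. In a matching rectangle the entries are therefore constant along diagonals. In a mismatching rectangle, the cost of moving between two entries is the larger of their coordinate differences, which gives the sliding window formulas of~\cite{CC13,CGKMU19}. Finally, order the output border from bottom left to top right. A path from the left side to an output entry meets every path from the top side to an earlier entry, so the entries attained from the top form a final segment.

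\paragraph{Alignments and regions.}
We call the runs of $X$ \emph{rows}. An \emph{alignment} of rows $s+1,\dots,t$ assigns to each position $p$ of $X$ in these rows a pair $(a_p,b_p)$ of integers in $[0,N]$, with $b_p\in\{a_p,a_p+1\}$ and $b_p\le a_{p+1}$. If $b_p=a_p$, then $X[p]$ is deleted and scores $0$. Otherwise $X[p]$ is aligned with $Y[b_p]$, and scores $2$ if they match and $1$ if they do not. The edit distance is $M+N$ minus the maximum total score of an alignment of all rows.

For an alignment $P$, let $P(i)$ be the value $b_p$ at the last position $p$ of row $i$, and put $P(s)=0$. The sequence of these values is the \emph{trace} of $P$. We write $P\le P'$ if every pair of $P$ is coordinatewise at most the corresponding pair of $P'$.

A \emph{region} $\cR$ on rows $s+1,\dots,t$ consists of non-decreasing sequences of \emph{left limits} $\ell_i$ and \emph{right limits} $u_i$ with $0\le\ell_i\le u_i\le N$. An alignment \emph{lies in} $\cR$ if $\ell_i\le a_p\le b_p\le u_i$ for all positions $p$ of each row $i$. Every region contains an alignment, and those of maximum score are called \emph{optimal}. A \emph{subregion} has the same rows and narrower or equal limits. We also use the following notation.
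\begin{itemize}[itemsep=0ex,topsep=2pt]
\item $\cR\preceq\cR'$ means that the regions have the same rows and each limit of $\cR$ is at most the corresponding limit of $\cR'$.
\item For $x\ge\ell_t$, the region $\cR^{\le x}$ is obtained by replacing each $u_i$ with $\min(u_i,x)$.
\item For $y\le u_{s+1}$, the region $\cR^{\ge y}$ is obtained by replacing each $\ell_i$ with $\max(\ell_i,y)$.
\item $\cT\oplus\cZ$ is the region whose rows are those of $\cT$ followed by those of $\cZ$, provided its limits are non-decreasing.
\end{itemize}
The next lemma is a form of the familiar fact that shortest paths in the table need not cross.

\begin{lemma}\label{lem:canon}
Every region has a least optimal alignment, which we call \emph{canonical}. Let $P$ be the canonical alignment of $\cR$.
\begin{enumerate}[label=(\alph*),itemsep=0ex,topsep=2pt]
\item If $\cR\preceq\cR'$, then $P$ is at most the canonical alignment of $\cR'$.
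\item If $P$ lies in a subregion $\cS$, then it is canonical for $\cS$. If a subregion $\cS$ has the same left limits as $\cR$, then $P$ lies in $\cS$ exactly when the two regions have the same optimal score.
\item Let $\cR=\cT\oplus\cZ$, let $p$ be the last position of $\cT$, and let $b_p\le y\le a_{p+1}$ in $P$. Then the upper and lower parts of $P$ are the canonical alignments of $\cT^{\le y}$ and $\cZ^{\ge y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two pairs $(a,b)$ with $b-a\in\{0,1\}$ are comparable. Hence the positionwise minimum and maximum of two alignments are alignments, and their scores have the same sum as the original scores. If the two alignments are optimal in $\cR\preceq\cR'$, then the minimum lies in $\cR$ and the maximum lies in $\cR'$, so both are optimal. Taking $\cR=\cR'$ shows that a least optimal alignment exists. The general case gives~(a).

If $P$ lies in $\cS$, then the optimal alignments of $\cS$ are optimal in $\cR$, and $P$ is the least of them. Conversely, if the optimal scores agree, then $P$ is at most some alignment lying in $\cS$, so it respects the right limits of $\cS$. This proves~(b). For~(c), any alignment in $\cT^{\le y}$ can be concatenated with any alignment in $\cZ^{\ge y}$, so each part of $P$ must be optimal and least.
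\end{proof}

The \emph{targets} of $\cR$ are the integers $x\in[\ell_t,N]$. We write $P_x$ for the canonical alignment of $\cR^{\le x}$ and $F_\cR(x)$ for its score. By Lemma~\ref{lem:canon}(a), $P_x\le P_{x'}$ whenever $x\le x'$.

Let $\phi_i(q)$ be the number of runs of $Y$ that have the symbol of row $i$ and end at a position at most $q$. We sort the runs of $Y$ by symbol and position once, in $\Oh(n\log n)$ time and $\Oh(n)$ space. After that, $\phi_i(q)$ can be evaluated in $\Oh(\log n)$ time. The \emph{area} of a region is
\[
|\cR|=\sum_i\big(\phi_i(u_i)-\phi_i(\ell_i)\big).
\]
The \emph{full region}, with all $m$ rows and limits $0$ and $N$, has area $r$.

\begin{lemma}\label{lem:solve}
For a region $\cR$ with $d$ rows, the function $F_\cR$ can be computed as a list of $\Oh(d+|\cR|)$ linear pieces in $\Oh((d+|\cR|)\log n)$ time and $\Oh(d+|\cR|)$ space. The same holds for the function that maps $y$ to the optimal score of $\cR^{\ge y}$.
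\end{lemma}

\begin{proof}
Let $S(p,q)$ be the best score of an alignment in $\cR$ of the positions up to $p$ with $b_p\le q$, and let $S$ be zero before the first position. Put $D(p,q)=p+q-S(p,q)$. Within row $i$ this satisfies~\eqref{eq:dp} for $\ell_i<q\le u_i$, and $D(p,\ell_i)=D(p-1,\ell_i)+1$. The top border of row $i$ is obtained from the bottom border of the previous row by extending it to $u_i$ with gradient $1$ and discarding the part to the left of $\ell_i$. By induction, adjacent border entries differ by at most one.

Cut $[\ell_i,u_i]$ only at the two ends of those runs of $Y$ that have the symbol of row $i$. Consecutive mismatching runs then stay in one rectangle, and we get $\Oh(1+\phi_i(u_i)-\phi_i(\ell_i))$ uniform rectangles. Process them from left to right with Lemma~\ref{lem:clifford}, splitting their top borders off one function and joining their bottom borders into another. This takes $\Oh(d+|\cR|)$ operations over all rows. The last bottom border determines $F_\cR$, which is constant beyond $u_t$. The second claim follows by reversing both strings.
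\end{proof}

It is worth seeing why Hirschberg's method does not now give linear space. That method saves the space needed for tracing back, but it still stores a whole line of the table, which is exactly what we cannot afford. We instead store only a coarse record of where the alignments $P_x$ run, and recompute scores inside small regions whenever they are needed. Dividing a grid along an optimal path is an old technique~\cite{FKU77,Mae90,AALM90}. Our task is to find suitable paths with neither the memory to hold a line nor a running time that depends on its length.

\section{Efficient Localisation of Optimal Alignments}\label{sec:atlas}

Every procedure in this section has a real parameter $\lambda\in[1,m]$, its \emph{budget}. Let $g=g(\lambda)$ be the largest power of two not exceeding $\lambda^{2/3}$. We divide the rows $1,\dots,m$ into \emph{bands} of $g$ consecutive rows, the last band being possibly shorter. A region \emph{fits} the budget if it consists of whole bands, its limits are constant on each band, and its area is at most $\lambda n$. Such a region takes $\Oh(m/g)$ words to store. The bands of a smaller budget refine those of a larger one.

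The \emph{weight} of an alignment is $\Lambda(P)=\sum_i\phi_i(P(i))$, where the sum is over its rows. For a fixed region $\cR$, the weight $\Lambda(P_x)$ is non-decreasing in $x$ and varies by at most $|\cR|$. The \emph{spread} of an interval $[x,x']$ of targets is $\Lambda(P_{x'})-\Lambda(P_x)$.

\begin{definition}
An \emph{atlas} of $\cR$ over an interval $I$ of targets is a partition of $I$ into intervals, called \emph{charts}, of spread at most $gn$. For each endpoint $x$ of a chart, the atlas stores $\Lambda(P_x)$ and the values $P_x(i)$ for the last rows $i$ of the bands.
\end{definition}

We implement three operations on regions that fit the budget.
\begin{description}[itemsep=0ex,topsep=2pt]
\item[$\atlas(\cR,I)$] returns an atlas of $\cR$ over $I$.
\item[$\trace(\cR,x)$] returns the trace and the score of $P_x$.
\item[$\compare(\cR,\cR',I)$] returns $\{x\in I:F_\cR(x)\ge F_{\cR'}(x)\}$, under the promise that this set is a possibly empty initial segment of $I$.
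\end{description}
Let $\psi(\lambda)=\sqrt{\log\lambda\,\log\log\lambda}$ for $\lambda\ge2$ and $\psi(\lambda)=0$ otherwise, and put $k=\lceil2^{\psi(\lambda)}\rceil$. Fix a sufficiently large constant $C$. In particular, $\lambda>C$ should imply
\begin{equation}\label{eq:params}
10\le k\le\lambda^{1/3}\qquad\text{and}\qquad 9g\le\lambda^{3/4}\le\lambda/2 .
\end{equation}
Budgets up to $C$ are handled directly, and larger budgets by recursion.

\subsection{Basic Operations}

\paragraph{Reducing an atlas.}
We merge adjacent charts for as long as some merge gives spread at most $gn$. Afterwards any two adjacent charts together have spread more than $gn$, so at most $2\lambda/g+1=\Oh(\lambda^{1/3})$ charts remain. The atlas then occupies $\Oh(m\lambda^{-1/3})$ words.

An atlas computed with a smaller budget becomes an atlas for budget $\lambda$ once we forget the superfluous values $P_x(i)$. We do this as soon as a recursive call returns, and we keep all atlases reduced. By Lemma~\ref{lem:canon}(b), an atlas of a subregion that contains $P_x$ for all $x\in I$ is also an atlas of $\cR$ over $I$.

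\paragraph{Hulls.}
The \emph{hull} of a chart $[x,x']$ is the subregion of $\cR$ that has, on the band with rows $i_0+1,\dots,i_1$, left limit $\max(\ell_{i_1},P_x(i_0))$ and right limit $P_{x'}(i_1)$. It can be read off the atlas.

\begin{lemma}\label{lem:hull}
The hull of a chart contains $P_z$ for every $z$ in the chart, and has area at most $3gn$.
\end{lemma}

\begin{proof}
The first claim follows from $P_x\le P_z\le P_{x'}$. A row $i$ of the band above contributes to the area at most
\[
\big[\phi_i(P_{x'}(i_1))-\phi_i(P_{x'}(i))\big]+\big[\phi_i(P_{x'}(i))-\phi_i(P_x(i))\big]+\big[\phi_i(P_x(i))-\phi_i(P_x(i_0))\big].
\]
The middle terms sum to the spread, which is at most $gn$. The first term is at most the number of runs of $Y$ that end in $(P_{x'}(i_0),P_{x'}(i_1)]$. These intervals are disjoint for different bands, and a band has at most $g$ rows, so the first terms sum to at most $gn$. The same argument applies to the last terms.
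\end{proof}

\begin{lemma}\label{lem:use}
Let $\lambda>C$, and suppose that atlases of the regions involved are given over intervals containing the targets involved. Then $\trace$, $\compare$, and the restriction of an atlas to a subinterval each need only $\Oh(\log\lambda)$ recursive calls with budget $3g$.
\end{lemma}

\begin{proof}
A hull fits the budget $3g$. By Lemmas~\ref{lem:hull} and~\ref{lem:canon}(b), it has the same $P_x$ and the same score as the whole region for each target $x$ of its chart. Thus $\trace$ is one recursive call on a hull. A restriction needs the traces of at most two new endpoints.

For $\compare$, the charts of the two atlases cut $I$ into $\Oh(\lambda^{1/3})$ pieces. Using binary search and $\trace$, find the first piece whose right endpoint $x$ has $F_\cR(x)<F_{\cR'}(x)$. If there is none, return $I$. Otherwise, one recursive $\compare$ on this piece and the two corresponding hulls determines the answer.
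\end{proof}

For $\lambda>C$ we implement $\trace$ and $\compare$ by building one or two atlases and applying Lemma~\ref{lem:use}. It remains to deal with small budgets and to build atlases.

\subsection{Small Budgets}

Put $U=n\log(2n)\log(2m)$.

\begin{lemma}\label{lem:base}
For $\lambda\le C$, all three operations take $\Oh(U)$ expected time and $\Oh(n)$ space. They can also be performed deterministically in $\Oh(U\log(2N))$ time and $\Oh(n)$ space.
\end{lemma}

\begin{proof}
Each region has $\Oh(n)$ rows and area $\Oh(n)$, so Lemma~\ref{lem:solve} applies in $\Oh(n)$ space. For $\compare$, we compute both functions and scan their pieces.

For $\trace$ we follow Hirschberg. By Lemma~\ref{lem:canon}(b), the last value of the trace is the least $y$ with $F_\cR(y)=F_\cR(x)$. To find the others, write $\cR^{\le x}=\cT\oplus\cZ$, cutting after the middle row $i$. Consider the sum of the optimal scores of $\cT^{\le y}$ and $\cZ^{\ge y}$ as a function of $y$. The value $P_x(i)$ maximises this sum. Conversely, every maximiser $y$ yields an optimal alignment $P'$ with $P_x(i)\le P'(i)\le y$. So $P_x(i)$ is the least maximiser $y$, and by Lemma~\ref{lem:canon}(c) we may continue separately in $\cT^{\le y}$ and $\cZ^{\ge y}$. Each subproblem is specified by a range of rows and two columns. The subproblems on one level have disjoint rows, so a level takes $\Oh(n\log n)$ time, and there are $\Oh(\log(2m))$ levels.

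For $\atlas$, we start from $I$ and split intervals until all spreads are at most $n$, calling $\trace$ on each endpoint. Suppose that $[x,x']$ has spread $\sigma>n$. Let $\Gamma$ be the set of pairs $(i,q)$ such that $P_x(i)<q\le P_{x'}(i)$ and a run of $Y$ with the symbol of row $i$ ends at $q$. Then $|\Gamma|=\sigma$. The \emph{key} of $(i,q)$ is the largest $z\in[x,x']$ with $P_z(i)<q$, and it is less than $x'$. To compute it, form a subregion $\cS$ by capping at $q-1$ the right limits of the rows up to $i$. By Lemma~\ref{lem:canon}(b), $P_z(i)<q$ holds exactly when $F_\cS(z)=F_\cR(z)$. So the key is found by one $\compare$.

The spread of $[x,z]$ is the number of pairs in $\Gamma$ with key less than $z$, and the spread of $[z+1,x']$ is the number with key greater than $z$. If $z$ is the key of a uniformly random pair, then with probability at least $1/2$ both numbers are at most $3\sigma/4$. We sample until this happens and then split at $z$. The initial spread is at most $Cn$, so $\Oh(1)$ splits suffice.

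The deterministic version works in rounds. In each round it halves every interval of spread greater than $n$, and then merges adjacent intervals for as long as some merge gives spread at most $n$. There are always $\Oh(1)$ intervals. A single target has spread zero, so there are $\Oh(\log(2N))$ rounds.
\end{proof}

This is the only place where randomness is used.

\subsection{Extending an Atlas}

We now implement $\atlas(\cR,I)$ for $\lambda>C$. Cut $\cR$ into \emph{strips} $\cZ_1,\dots,\cZ_{k'}$ by adding bands to the current strip until its area reaches $\lambda n/k$. A band has area at most $gn$, which is at most $\lambda n/k$ by~\eqref{eq:params}. Hence $k'\le k+1$ and every strip has area at most $2\lambda n/k$.

Let $\cT_j=\cZ_1\oplus\dots\oplus\cZ_j$. For $j<k'$, let $I_j$ be the interval between the limits of the first row of $\cZ_{j+1}$, and let $I_{k'}=I$. We compute an atlas of $\cT_j$ over $I_j$ for $j=1,\dots,k'$ in turn, keeping only the latest. The first one comes from a recursive call with budget $2\lambda/k$.

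Fix $j<k'$ and write $\cT=\cT_j$. Let $i$ be the last row of $\cT$, let $J_1,\dots,J_K$ be the charts of its atlas from left to right, and let $\cH_1,\dots,\cH_K$ be their hulls. The procedure $\extend(\alpha,\beta,\cZ,I)$ receives indices $\alpha\le\beta$, a subregion $\cZ$ of $\cZ_{j+1}$ whose limits are constant on bands, and an interval $I$ of targets of $\cZ$. It requires the limits of the first row of $\cZ$ to satisfy
\begin{equation}\label{eq:inv}
\ell_{i+1}\ge\min J_\alpha\qquad\text{and}\qquad u_{i+1}\ge\max J_\beta .
\end{equation}
It returns an atlas over $I$ of the region
\[
\cW=\cT^{\le\max J_\beta}\oplus\cZ ,
\]
whose limits are non-decreasing by~\eqref{eq:inv}. The initial call is $\extend(1,K,\cZ_{j+1},I_{j+1})$. It satisfies~\eqref{eq:inv} by the choice of $I_j$, and it has $\cW=\cT_{j+1}$.

Below, $P_x$ always refers to $\cW$, and both calls to $\atlas$ are given the budget $|\cZ|/n+3g$.

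\begin{enumerate}[itemsep=2pt]
\item If $\alpha=\beta$, return $\atlas(\cH_\alpha\oplus\cZ,I)$.

\item Let $\gamma=\lfloor(\alpha+\beta)/2\rfloor$ and $y=\min J_{\gamma+1}$. Call a target $x$ \emph{early} if $P_x(i)<y$, and \emph{late} otherwise. If $\max I<y$, return $\extend(\alpha,\gamma,\cZ,I)$.

\item Compute $\atlas(\cZ^{\ge y},I\cap[y,N])$.

\item Among the charts from Step~3, let $J=[x_1,x_2]$ be the first whose right endpoint is late, or the last chart if there is none. Find it by binary search over all charts but the last. To \emph{test} whether $x$ is late, run $\extend(\alpha,\beta,\cZ,\{x\})$ and read off $P_x(i)$.

\item Let $\cQ$ be the hull of $J$ in $\cZ^{\ge y}$. Let $\cZ_L$ have the left limits of $\cZ$ and the right limits of $\cQ$. Let $\cZ_R$ have the left limits of $\cQ$ and the right limits of $\cZ$. Call
\[
\extend(\alpha,\gamma,\cZ_L,I\cap[0,x_2])\qquad\text{and}\qquad\extend(\gamma+1,\beta,\cZ_R,I\cap[x_1,N]).
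\]
They return atlases of $\cW_L=\cT^{\le y-1}\oplus\cZ_L$ and $\cW_R=\cT^{\le\max J_\beta}\oplus\cZ_R$.

\item Using these atlases and Lemma~\ref{lem:use}, compute $\compare(\cW_L,\cW_R,J)$. Let $I'$ consist of the resulting targets and the targets of $I$ before $x_1$. Restrict the first atlas to $I'$ and the second to $I\setminus I'$. Concatenate them, reduce, and return the result.
\end{enumerate}

If $I$ is a single target, then Step~3 produces a single chart and Step~4 makes no tests. Tests are therefore never nested, and the procedure terminates.

\begin{lemma}\label{lem:extend}
The procedure $\extend$ returns an atlas of $\cW$ over $I$.
\end{lemma}

\begin{proof}
We argue by induction on the recursion.

\emph{Step 1.} The last row of $\cH_\alpha$ has left limit at most $\min J_\alpha$ and right limit at most $\max J_\alpha$. By~\eqref{eq:inv}, $\cH_\alpha\oplus\cZ$ is therefore a subregion of $\cW$. Its area is at most $|\cZ|+3gn$, so it fits its budget. For $x\in I$, put $z=\max(P_x(i),\min J_\alpha)$, which belongs to $J_\alpha$. By~\eqref{eq:inv} and Lemma~\ref{lem:canon}(c), the upper part of $P_x$ is the canonical alignment of $\cT^{\le z}$. It lies in $\cH_\alpha$ by Lemma~\ref{lem:hull}. Hence $P_x$ lies in $\cH_\alpha\oplus\cZ$, and the returned atlas is an atlas of $\cW$.

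\emph{Step 2.} Early targets precede late ones, because $P_x$ is monotone in $x$. Every target $x<y$ is early, because $P_x(i)\le x$. So if $\max I<y$, then all the alignments $P_x$ lie in $\cT^{\le y-1}\oplus\cZ$, which is the region of the recursive call.

\emph{Steps 3--5.} The region $\cZ^{\ge y}$ exists by~\eqref{eq:inv}. Let $\Pi_x$ denote its canonical alignment for target $x$. By the choice of $J$, every early target of $I$ is at most $x_2$, and every late target of $I$ is at least $x_1$.

Let $x\in I$ and $z=P_x(i)$. By Lemma~\ref{lem:canon}(c), the lower part of $P_x$ is the canonical alignment of $(\cZ^{\ge z})^{\le x}$. If $x$ is early, then
\[
(\cZ^{\ge z})^{\le x}\preceq(\cZ^{\ge y})^{\le x_2}.
\]
By Lemma~\ref{lem:canon}(a), the lower part is then at most $\Pi_{x_2}$, which lies in $\cQ$. Hence $P_x$ lies in $\cW_L$. If $x$ is late, then $(\cZ^{\ge y})^{\le x_1}\preceq(\cZ^{\ge z})^{\le x}$. The lower part is then at least $\Pi_{x_1}$, which also lies in $\cQ$. Hence $P_x$ lies in $\cW_R$.

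Both limits of the first row of $\cQ$ are at least $y$, so the two calls in Step~5 satisfy~\eqref{eq:inv}. Their intervals consist of valid targets: $\cZ_L$ has the left limits of $\cZ$, and the left limits of $\cZ_R$ are at most $x_1$ because $\cQ$ contains $\Pi_{x_1}$.

\emph{Step 6.} Both $\cW_L$ and $\cW_R$ are subregions of $\cW$, and each $P_x$ lies in one of them. Hence $F_\cW=\max(F_{\cW_L},F_{\cW_R})$ on $J$. The region $\cW_L$ has the same left limits as $\cW$. By Lemma~\ref{lem:canon}(b), for $x\in J$ we have $F_{\cW_L}(x)\ge F_{\cW_R}(x)$ exactly when $P_x$ lies in $\cW_L$. These targets form an initial segment of $J$ by monotonicity, so the promise of $\compare$ holds. It follows that $P_x$ lies in $\cW_L$ for $x\in I'$ and in $\cW_R$ for $x\in I\setminus I'$. The two restricted atlases are therefore atlases of $\cW$.
\end{proof}

\subsection{Complexity Analysis}

The point of the construction is that its recursive calls are of two kinds. Those of the first kind are repeated for each of the $k'$ strips, but their budgets are polynomially smaller than $\lambda$. Those of the second kind have larger budgets, but they cover each strip only polylogarithmically many times.

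\begin{lemma}\label{lem:calls}
An operation with budget $\lambda>C$ makes $\Oh(k\lambda^{1/3}\log^3\lambda)$ recursive calls with budgets at most $9g$. Its other recursive calls have budgets at most $5\lambda/k$, and these budgets sum to $\Oh(\lambda\log^3\lambda)$. The remaining work takes $\Oh(k\lambda^{1/3}\log^3\lambda\cdot m\log n)$ time. The hidden constants do not depend on $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:use} it suffices to consider $\atlas$. The call for the first strip has budget $2\lambda/k$, which is within the stated bounds.

Apart from its tests and the calls to $\extend$ in Steps~2 and~5, an invocation of $\extend$ makes $\Oh(\log\lambda)$ calls with budget $3g$ and at most one call with budget $|\cZ|/n+3g\le5\lambda/k$. Define the \emph{excess} of $\cZ$ as
\[
e(\cZ)=\max(0,|\cZ|-3gn).
\]
If $|\cZ|\le6gn$, then the latter budget is at most $9g$. Otherwise it is at most $3e(\cZ)/n$, and we say that the call is \emph{large}.

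In Step~5 we have $|\cZ_L|+|\cZ_R|=|\cZ|+|\cQ|\le|\cZ|+3gn$, and neither area exceeds $|\cZ|$. Therefore
\[
e(\cZ_L)+e(\cZ_R)\le e(\cZ).
\]
If both terms on the left are positive, this follows from the first fact, and otherwise from the second.

Consider the tree of calls made in Steps~2 and~5 below an invocation with $K'=\beta-\alpha+1$ charts and region $\cZ$. It has $\Oh(K')$ nodes and depth $\Oh(\log\lambda)$. On each level, the numbers of charts sum to at most $K'$ and the excesses sum to at most $e(\cZ)$. A test consists of one such tree and nothing more. So it makes $\Oh(K'\log\lambda)$ calls that are not large, and its large calls have total budget $\Oh(e(\cZ)\log\lambda/n)$.

The initial call for the strip $\cZ_{j+1}$ generates one such tree, in which each node also runs $\Oh(\log\lambda)$ tests. Summing over its $\Oh(\log\lambda)$ levels gives $\Oh(K\log^3\lambda)$ calls that are not large, and large calls of total budget $\Oh(|\cZ_{j+1}|\log^3\lambda/n)$. We have $K=\Oh(\lambda^{1/3})$, and there are at most $k+1$ strips, of total area at most $\lambda n$. This gives the first two claims.

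Finally, the areas, weights, hulls and reductions needed for one node or one recursive call are computed in $\Oh(m\log n)$ time.
\end{proof}

\begin{lemma}\label{lem:total}
Each operation with budget $\lambda$ takes $\Oh(\lambda\,2^{16\psi(\lambda)}U)$ expected time and $\Oh(n)$ space. The deterministic version takes the same space and $\Oh(\log(2N))$ times this time bound.
\end{lemma}

\begin{proof}
We show that the time is at most $c_0\lambda2^{16\psi(\lambda)}U$ for a constant $c_0\ge1$. Choose $c_0$ so that this holds for $\lambda\le C$, using Lemma~\ref{lem:base}. For $\lambda>C$, all recursive budgets are at most $\lambda/2$ by~\eqref{eq:params}, so we may use induction.

Write $L=\log\lambda$ and $\psi=\psi(\lambda)=\sqrt{L\log L}$. The bounds of Lemma~\ref{lem:calls} hold on every execution, and $\lambda^{1/3}g\le\lambda$. The expected time is therefore at most
\[
c_0\lambda U\cdot cL^3\Big(2^{16\psi(5\lambda/k)}+k\,2^{16\psi(9g)}\Big)
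\]
for a constant $c$ independent of $C$ and $c_0$. For large $C$ we have $\log(5\lambda/k)\le L-\psi/2$, and so
\[
\psi(5\lambda/k)\le\sqrt{(L-\psi/2)\log L}\le\psi-\frac{\psi^2}{4L}=\psi-\frac{\log L}{4}.
\]
Also, $9g\le\lambda^{3/4}$ gives $\psi(9g)\le0.87\psi$, and $k\le2^{\psi+1}$. The time is thus at most
\[
c_0\lambda2^{16\psi}U\cdot cL^3\big(L^{-4}+2^{1-\psi}\big).
\]
The last factor is at most one when $C$ is large, which completes the induction. The deterministic bound follows in the same way with $U\log(2N)$ in place of $U$.

For the space, consider an operation with budget $\lambda>C$ that is waiting for a recursive call to return. It has $\Oh(\log\lambda)$ active invocations of $\extend$, including those of at most one test. Each of them holds $\Oh(1)$ regions and reduced atlases. Together with the strip boundaries and the atlas of $\cT$, this takes $\Oh(m\lambda^{-1/3}\log\lambda)$ words. Budgets at least halve from one level of the recursion to the next, so these terms sum to $\Oh(m)$ over the whole stack.

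A returned trace or atlas takes $\Oh(m)$ words, and it is passed upwards or thinned out before any further call is made. Only one operation with budget at most $C$ is active at a time, and it uses $\Oh(n)$ words.
\end{proof}

\section{A Linear Space RLE Edit Distance Algorithm}

Let $\cR$ be the full region. It has $m$ rows and area $r$, and the edit distance equals $M+N-F_\cR(N)$.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Sort the runs of $Y$ as in Section~\ref{sec:prev} and apply Lemma~\ref{lem:solve} to $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
The region $\cR$ fits the budget $\lambda=\max(1,r/n)\le m$. We call $\trace(\cR,N)$. By Lemma~\ref{lem:total}, this returns $F_\cR(N)$ and the trace of an optimal alignment $P$ in $\Oh(n)$ space and expected time
\[
\Oh\big((n+r)\log n\cdot\log(2m)\cdot2^{16\psi(r/n)}\big).
\]
Since $r/n\le m$, the last two factors are $2^{\Oh(\sqrt{\log m\log\log m})}$. The deterministic bound also comes from Lemma~\ref{lem:total}.

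It remains to expand the trace into an alignment. Row $i$ is a single run, of length $h$ say, and $P$ aligns it within the substring $Y[P(i-1)+1\,..\,P(i)]$, of length $w$ say. It is optimal to align the run with $\min(h,w)$ positions of this substring, taking positions with the same symbol first. One scan of the runs of $Y$ makes these choices for all rows. The result is an optimal alignment described by $\Oh(m+n)$ stretches of equal operations.
\end{proof}

Two questions remain open. We have not removed the logarithmic factor from the running time when $r=\Theta(mn)$. We also do not know whether linear space is possible with only polylogarithmic overhead, in place of the subpolynomial factor in Theorem~\ref{thm:space}.

\begin{thebibliography}{99}
\small
\bibitem{AALM90} A.~Apostolico, M.~J. Atallah, L.~L. Larmore and S.~McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.} 19(5), 1990.
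\bibitem{ALS99} A.~Apostolico, G.~M. Landau and S.~Skiena. Matching for run-length encoded strings. \emph{J. Complexity} 15(1), 1999.
\bibitem{ALM02} O.~Arbell, G.~M. Landau and J.~S.~B. Mitchell. Edit distance of run-length encoded strings. \emph{Inf. Process. Lett.} 83(6), 2002.
\bibitem{BI15} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). \emph{STOC}, 2015.
\bibitem{BGMW23} I.~Boneh, S.~Golan, S.~Mozes and O.~Weimann. Near-optimal dynamic time warping on run-length encoded strings. arXiv:2302.06252, 2023.
\bibitem{BK15} K.~Bringmann and M.~K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. \emph{FOCS}, 2015.
\bibitem{BC93} H.~Bunke and J.~Csirik. An algorithm for matching run-length coded strings. \emph{Computing} 50, 1993.
\bibitem{BC95} H.~Bunke and J.~Csirik. An improved algorithm for computing the edit distance of run-length coded strings. \emph{Inf. Process. Lett.} 54(2), 1995.
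\bibitem{CC13} K.-Y. Chen and K.-M. Chao. A fully compressed algorithm for computing the edit distance of run-length encoded strings. \emph{Algorithmica} 65(2), 2013.
\bibitem{CGKMU19} R.~Clifford, P.~Gawrychowski, T.~Kociumaka, D.~P. Martin and P.~Uzna\'nski. RLE edit distance in near optimal time. \emph{MFCS}, 2019. arXiv:1905.01254.
\bibitem{EGGI92} D.~Eppstein, Z.~Galil, R.~Giancarlo and G.~F. Italiano. Sparse dynamic programming I: linear cost functions. \emph{J. ACM} 39(3), 1992.
\bibitem{FKU77} H.~Fuchs, Z.~M. Kedem and S.~P. Uselton. Optimal surface reconstruction from planar contours. \emph{Commun. ACM} 20(10), 1977.
\bibitem{Hir75} D.~S. Hirschberg. A linear space algorithm for computing maximal common subsequences. \emph{Commun. ACM} 18(6), 1975.
\bibitem{HKW26} W.-K. Hon, D.~K\"oppl and J.-H. Wang. MacCorles: minimum alignment cost computation on run-length encoded strings. arXiv:2608.13999, 2026.
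\bibitem{HS77} J.~W. Hunt and T.~G. Szymanski. A fast algorithm for computing longest common subsequences. \emph{Commun. ACM} 20(5), 1977.
\bibitem{LHWL07} J.~J. Liu, G.~S. Huang, Y.~L. Wang and R.~C.~T. Lee. Edit distance for a run-length-encoded string and an uncompressed string. \emph{Inf. Process. Lett.} 105(1), 2007.
\bibitem{Mae90} M.~Maes. On a cyclic string-to-string correction problem. \emph{Inf. Process. Lett.} 35(2), 1990.
\bibitem{MP80} W.~J. Masek and M.~S. Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. Syst. Sci.} 20(1), 1980.
\bibitem{Mit97} J.~S.~B. Mitchell. A geometric shortest path problem, with application to computing a longest common subsequence in run-length encoded strings. Technical report, SUNY Stony Brook, 1997.
\bibitem{Sak12} Y.~Sakai. Computing the longest common subsequence of two run-length encoded strings. \emph{ISAAC}, 2012.
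\bibitem{Vin68} T.~K. Vintsyuk. Speech discrimination by dynamic programming. \emph{Cybernetics} 4(1), 1968.
\end{thebibliography}

\end{document}
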